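# Almost-Linear Time Algorithms for Effective $p$-Resistance Computation on Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

The effective $p$-resistance ($p$-ER) interpolates between minimum cut ($p=1$), effective resistance ($p=2$) and shortest-path distance ($p\to\infty$). At $p=1$ and $p=2$, an index for all vertex pairs costs little more than the computation for one pair, thanks to Gomory–Hu trees and resistance sketches. Kalman and Krauthgamer (2021) asked for such data structures at other values of $p$, where neither uncrossing nor linear algebra applies.

We construct one for every fixed $p\in(1,\infty)$. First, we prove that the nonlinear interaction between two vertices splits into a local part and a far part, and that many vertices share almost the same far part. Second, we show how to find and certify such vertices by combining local flow computations with random walk sampling. For a weighted graph with $n$ vertices and $m$ edges and any constant $\epsilon$, this gives a $(1\pm\epsilon)$-approximate $p$-ER sketch with $m^{1+o(1)}$ processing time, $n^{1+o(1)}$ space and $O(\log n)$ query time. No expansion is assumed. The time for all pairs drops from at least cubic to $n^{2+o(1)}$. Finally, we observe that every sketch needs $\Omega(2^pn)$ bits, so no such result holds uniformly in $p$.

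## 1 Introduction

Let $G=(V,E,w)$ be a connected undirected graph with $n$ vertices, $m$ edges and weights in $[1,n^{O(1)}]$. For $p\ge1$, the *effective $p$-resistance* of distinct vertices $s,t$ is

$$r_p(s,t)=\Big(\min\Big\{\sum_{uv\in E}w_{uv}|x(u)-x(v)|^p:\ x(s)-x(t)=1\Big\}\Big)^{-1}.$$

Here $r_2$ is the usual Effective Resistance (ER) and $1/r_1$ is the minimum cut value. On unweighted graphs, $r_p^{1/p}$ tends to the shortest-path distance as $p\to\infty$. By duality, $r_p^{1/p}$ is the least weighted $\ell_q$-norm of a unit $s$–$t$ flow, where $1/p+1/q=1$.

The $p$-ER is used in online learning and clustering (Herbster and Lever, 2009; Saito and Herbster, 2023). The freedom to choose $p$ matters there: on large geometric graphs $r_2$ can degenerate to a function of the two degrees, while other exponents retain global information (Alamgir and von Luxburg, 2011). Applications need many pairs at once, so we adapt the notion of an ER sketch (Li and Sachdeva, 2023; Dwaraknath et al., 2023; Yang et al., 2025).

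**Definition 1 ($p$-ER sketch).** A randomized algorithm is a $(T_{\rm pre},T_{\rm qry},S)$ *$p$-ER sketch algorithm with error $\epsilon$* if it builds an index of $S$ words in time $T_{\rm pre}$ such that, with high probability (w.h.p.), the index alone answers every query $(s,t)$ in time $T_{\rm qry}$ with a value in $(1\pm\epsilon)r_p(s,t)$.

**Online-computation algorithms.** A single value $r_p(s,t)$ can be computed to high accuracy in $m^{1+o(1)}$ time (Chen et al., 2022). For $p\notin\{1,2\}$, the best $(1\pm\epsilon)$-approximation for many pairs that we know of repeats this computation for each pair. Edge sparsification can at best replace $m$ by $n$, which leaves cubic time for all pairs.

**Index-based algorithms.** The cases $p=1$ and $p=2$ have fast indices for unrelated reasons. Minimum cuts can be uncrossed into a tree, and electrical flows can be superposed. Kalman and Krauthgamer (2021) posed the extension of these data structures to other $p$ as a research direction. Saito and Herbster (2023) identified the same computation as an obstacle to $p$-ER clustering and gave an approximation with a polynomial worst-case factor. Our main result solves the problem for every fixed exponent.

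**Theorem 2.** *For every $p\in(1,\infty)$ there is $\gamma=\gamma(p)>0$ and an*

$$\Big(m^{1+o(1)},\ O(\log n),\ n\,2^{O(\log^{1-\gamma}n)}\Big)$$

*$p$-ER sketch algorithm with error $\log^{-\gamma}n$.*

If $\epsilon<\log^{-\gamma}n$, then $n\le2^{\epsilon^{-1/\gamma}}$, and solving for each pair separately takes $2^{{\rm poly}(1/\epsilon)}$ time. This gives the following bound for all accuracies.

**Corollary 3.** *Fix $p\in(1,\infty)$. For every $\epsilon\in(0,1)$, the $p$-ER values of any $Q$ pairs can be approximated within $1\pm\epsilon$, w.h.p., in time $m^{1+o(1)}2^{{\rm poly}(1/\epsilon)}+O(Q\log n)$.*

For constant $\epsilon$, all edges thus take $m^{1+o(1)}$ time and all pairs take $n^{2+o(1)}$ time. Both bounds are optimal up to the subpolynomial factor. The dependence on $\epsilon$ is exponential, so the specialized algorithms in Table 1 remain better at $p=2$.

**Table 1: $p$-ER computation for $Q$ vertex pairs**

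| Methods | Runtime | Approximation | Assumption |
|---|---|---|---|
| Gomory and Hu (1961); Abboud et al. (2023) | $m^{1+o(1)}+O(Q)$ | exact | $p=1$ |
| Spielman and Srivastava (2008) | $\tilde O((m+Q)/\epsilon^2)$ | $1\pm\epsilon$ | $p=2$ |
| Yang et al. (2025) | $\tilde O(\min\{m+n/\epsilon^{1.5},\sqrt{nm}/\epsilon\}+Q)$ | $1\pm\epsilon$ | $p=2$, expanders |
| Saito and Herbster (2023) | $O(n^3+mQ)$ | $m^{\lvert p/2-1\rvert}$ | $p>1$ |
| Chen et al. (2022), once per pair | $m^{1+o(1)}Q$ | $1\pm n^{-O(1)}$ | fixed $p$ |
| This paper | $m^{1+o(1)}2^{{\rm poly}(1/\epsilon)}+O(Q\log n)$ | $1\pm\epsilon$ | fixed $p>1$ |

**Lower bounds.** The standard counting argument for distance oracles (see Thorup and Zwick, 2005) shows that some restriction on $p$ is necessary. At $p=\log_2n$ it already forces quadratic space.

**Theorem 4.** *If $p\ge6$ and $n\ge2^p$, every $p$-ER sketch with error $1/2$ needs $\Omega(2^pn)$ bits on some unweighted graph.*

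### 1.1 Technique overview

The expander sketches cited above store one sparse local vector per vertex. We obtain local vectors on any graph by placing sinks of small capacity at the vertices. A unit of flow leaving $t$ is then absorbed within a small region, in some distribution $\nu_t$. Only a few pairs of regions interact, so all these regularized resistances fit in a sparse table.

The difficulty is the *far part*, the difference between the true and regularized values. We prove an exchange lemma: if $\nu_t$ and $\nu_{t'}$ look like the same single point to every potential of bounded energy, then $t$ and $t'$ have nearly the same far part against *every* other terminal. We call them twins. Replacing almost every terminal by a twin from a small sample, and recursing, gives the index.

To find twins, we walk from $t$ to a sink and then backwards along the flow of another terminal $c$. This walk is symmetric. At a suitable scale, $\nu_c$ has mean close to $\nu_t$. A stationary approximate martingale in a uniformly convex space barely moves, so $\nu_c$ is usually close to $\nu_t$.

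A worst-case guarantee requires detecting the exceptions. A direct recursive test would demand higher accuracy at each level. We instead strengthen the edges around a sparse random set of terminals. This barely affects any fixed potential, but it shrinks the local part of their distances. A recursive factor-two approximation then suffices for the test.

### 1.2 Related Work

**ER sketches.** The known methods use random projections (Spielman and Srivastava, 2008), Schur complements (Durfee et al., 2017; Chu et al., 2018), or series expansions of the Laplacian inverse (Li and Sachdeva, 2023; Dwaraknath et al., 2023; Yang et al., 2025). All of them rely on linearity. For $p\notin\{1,2,\infty\}$, even a local star–triangle transformation is impossible (Kalman and Krauthgamer, 2021). Oblivious $\ell_q$ routing (Englert and Räcke, 2009) applies to all exponents but loses a logarithmic factor.

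**Local flow algorithms.** Our regularization is the $p$-norm flow diffusion of Fountoulakis et al. (2020). For $p=2$, Li and Yang (2026) use an $\ell_1$-regularized resistance sketch to count spanning trees. Our search for supports resembles the isolating-cuts method (Li and Panigrahi, 2020), and our control of their overlap is in the spirit of congestion reduction (Axiotis et al., 2021). Gradually weakening a ground connection follows Li et al. (2013) and Kapralov et al. (2014).

**Analytic tools.** The exchange lemma uses classical Hardy and Caccioppoli inequalities (see Heinonen et al., 1993) with the exponential weights of Agmon (1982). The martingale inequality is the one-step form of Pisier's (1975). We prove the versions that we need.

## 2 Preliminaries

**Conventions.** Fix $p\in(1,\infty)$, and put $q=p/(p-1)$ and $k=\max\{p,q\}$. Constants $C$ and those in $O(\cdot)$ depend only on $p$ and on the exponents in the weight bound and failure probability. We assume $n$ is large, and $\log$ has base two. Set

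$$\beta=2^{\log^{1-\gamma}n},$$

where $\gamma\le1/4$ is chosen in Appendix D. Our auxiliary graphs have $O(n)$ vertices and $O(m)$ edges, and from now on $n,m$ are common upper bounds for all of them. A number is *moderate* if it lies between $\exp(-\log^{O(1)}n)$ and $\exp(\log^{O(1)}n)$. All weights will be moderate.

**Graph notations.** Let $E(U)$ be the set of edges with an endpoint in $U$. Orient the edges arbitrarily, and write $\nabla_{uv}z=z(u)-z(v)$ and $(Bz)_e=w_e^{1/p}\nabla_ez$. With $\varphi(a)=\operatorname{sgn}(a)|a|^{p-1}$, define

$$\|z\|_F=\Big(\sum_{e\in F}w_e|\nabla_ez|^p\Big)^{1/p},\qquad \|z\|=\|z\|_E,\qquad \Delta z=B^T\varphi(Bz).$$

We distinguish a *ground* vertex $g$. A *potential* is a vector $z$ with $z(g)=0$. The dual norm is

$$\|b\|_*=\max\{\langle b,z\rangle: z(g)=0,\ \|z\|\le1\}=\min\{\|f\|_q: B^Tf=b\text{ off }g\}.$$

It is independent of $g$ when $b$ sums to zero. With $e_s$ the indicator vector of $s$, put $d(s,t)=\|e_s-e_t\|_*=r_p(s,t)^{1/p}$.

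**Fact 5 (Clarkson, 1936; Ball et al., 1994).** *The norm $|\cdot|=\|\cdot\|_q$, and hence its quotient $|\cdot|=\|\cdot\|_*$, satisfies*

$$\Big|\frac{a+b}2\Big|^k+\frac1C|a-b|^k\le\frac{|a|^k+|b|^k}2.$$

Our only external algorithm is a special case of almost-linear time convex-cost flow.

**Theorem 6 (Chen et al., 2022, Section 10).** *Consider a feasible flow problem with $M\ge n$ edges and moderate nonzero data. Suppose each edge either has cost $a_e|f_e|^q$, or has zero cost and a capacity. For every constant $K$, a flow whose cost is within $\exp(-\log^Kn)$ of optimal can be found w.h.p. in $M^{1+o(1)}$ time.*

We solve each batch of small problems by one call on their disjoint union. Appendix E treats numerical precision.

## 3 Basic representation

An instance $(G,g,T)$ with terminals $T\subseteq V\setminus\{g\}$ is *bounded* if $d(t,g)\le1$ for all $t\in T$. Sections 3–5 concern bounded instances. In them, $|z(t)|\le\|z\|$ for every potential $z$ and terminal $t$.

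**Definition 7.** For $\sigma\in\mathbb R^V_{\ge0}$ and $b\in\mathbb R^V$, let

$$\Phi_\sigma(b)=\max_{x(g)=0}\Big\{\langle b,x\rangle-\tfrac1p\|x\|^p-\langle\sigma,|x|\rangle\Big\}=\min\Big\{\tfrac1q\|f\|_q^q:\ |b-B^Tf|\le\sigma\text{ off }g\Big\}.\tag{1}$$

Write $\Phi_\sigma(s,t)=\Phi_\sigma(e_s-e_t)$. The *far part* is $D_\sigma(s,t)=\Phi_0(s,t)-\Phi_\sigma(s,t)$.

The equality in (1) is convex duality. The unique optimizers satisfy $f=\varphi(Bx)$, and $\Phi_0(s,t)=d(s,t)^q/q$.

A *sink vector* is a vector $\sigma$ with moderate entries and $\sigma(g)\ge1$. The last condition does not affect (1). For $b=e_t$, denote the optimizers by $x^t,f^t$ and put $\nu_t=e_t-\Delta x^t$. We add the subscript $\sigma$ when needed.

**Fact 8.** *For a sink vector $\sigma$ and $t\in T$:*

1. *$0\le x^t\le x^t(t)\le1$ and $\|f^t\|_q^q=\|x^t\|^p\le x^t(t)$.*
2. *$\nu_t$ is a probability vector with $\nu_t\le\sigma$, and equality holds on $\operatorname{supp}x^t$.*
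3. *$|\langle e_t-\nu_t,z\rangle|\le x^t(t)^{1/q}\|z\|_{E(\operatorname{supp}x^t)}$ for every $z$.*
4. *There is a random path $P$ from $t$, along which $x^t$ decreases, with endpoint law $\nu_t$ and $\Pr[e\in P]=w_e|\nabla_ex^t|^{p-1}$. Moreover, $\int|z-z(t)|^p\,d\nu_t\le\|z\|^p$ for every $z$.*

**Fact 9.** *If $0\le b\le b'$ and $\sigma\ge\sigma'$, the optimal potentials $x$ of $\Phi_\sigma(b)$ and $x'$ of $\Phi_{\sigma'}(b')$ satisfy $0\le x\le x'$. Also $\sigma(\operatorname{supp}x)\le\|b\|_1$.*

For independent $v\sim\nu_t$ and $v'\sim\nu_{t'}$, define

$$W_\sigma(t,t')=\sup_{\|z\|\le1}\mathbb E\,|z(v)-z(v')|.$$

The next lemma takes the place of superposition. The vertex $s$ is arbitrary, and may lie inside the regions of $t$ and $t'$.

**Lemma 10 (Exchange).** *There is $\alpha_0=\alpha_0(p)>0$ such that, for every sink vector $\sigma$, all $t,t'\in T$ and all $s\in T\cup\{g\}$,*

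$$|D_\sigma(s,t)-D_\sigma(s,t')|\le C\,W_\sigma(t,t')^{\alpha_0}.$$

## 4 Local Computation Algorithms

A *$\sigma$-cover* of $A\subseteq T$ is a family $(U_t)_{t\in A}$ with $\operatorname{supp}x^t_\sigma\subseteq U_t\subseteq V\setminus\{g\}$ and $\sigma(U_t)\le2$. Its *congestion* is the largest number of its sets that contain one vertex. Congestion can be lowered by adding a little sink capacity.

**Lemma 11.** *Let $N=|A|$. Suppose we have a $\sigma$-cover of $A$ with congestion at most $\kappa$ and $\sum_t|E(U_t)|\le m^{1+o(1)}$. Either of the following can be computed in $m^{1+o(1)}$ time, with every new set contained in the corresponding old one.*

*(a) For $\kappa/\log^2n\le L\le\kappa$ and $J=\lceil2(\kappa/L)\log n\rceil$: sink vectors $\sigma_1,\dots,\sigma_J\ge\sigma$ with $\|\sigma_j-\sigma\|_1=6N/L$, and $\sigma_j$-covers $(U_{t,j})_t$, such that each vertex lies in at most $JL$ of the sets $U_{t,j}$. We also get a $(\max_j\sigma_j)$-cover of congestion at most $L$.*

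*(b) For $\kappa'\ge1$: a sink vector $\sigma'\ge\sigma$ with $\|\sigma'-\sigma\|_1=O(N\log n/\kappa')$, and a $\sigma'$-cover of congestion at most $\kappa'$.*

For the rest of this section and the next, assume $|T|\ge\beta^6$.

**Lemma 12.** *In $m^{1+o(1)}$ time we can compute a sink vector $\sigma_*$ with $\|\sigma_*\|_1=O(|T|\log n/\beta^5)$, and a $\sigma_*$-cover $(U_t^*)$ of $T$ with congestion at most $\beta^5$ and $|E(U_t^*)|\le4\beta^5m/|T|$.*

**Lemma 13.** *For a sink vector $\sigma\ge\sigma_*$, a table of size $O(\beta^6|T|)$ can be built in $m^{1+o(1)}$ time. For $s,t\in T\cup\{g\}$, it returns $\Phi_\sigma(s,t)\pm O(\beta^{-1/k})$ in constant time.*

## 5 Random Walk Algorithms for Finding Twins

Let $A\subseteq T$ have size $N\ge|T|/\beta^2$. We use the parameters

$$\Gamma=\log^2n,\qquad \ell=\lceil\sqrt{\log n}\rceil,\qquad \eta=(\log n)^{-1/(4k^2)},\qquad \theta=\eta^{1/(2k^2)}.$$

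Algorithm 1 has three stages. The last one calls the procedure $\mathsf{Sketch}(G',S)$ of Section 6, which approximates the distances among $S$ in $G'$ multiplicatively.

**Algorithm 1: $\mathsf{Twins}(A)$**

*Stage I: choose a scale.* Put $\kappa_i=\beta^3\Gamma^{-3i}$.

1. Obtain $\sigma^{(0)}$ from $\sigma_*$ by Lemma 11(b) with target $\kappa_0$.
2. For $i=0,\dots,\ell-1$, apply Lemma 11(a) to $\sigma^{(i)}$ with $\kappa=\kappa_i$ and $L=\kappa_i/\Gamma$. Apply Lemma 11(b) with target $\kappa_{i+1}$ to the maximum of the resulting vectors, obtaining $\sigma^{(i+1)}$.
3. Choose $i<\ell$ minimizing $\sum_{t\in A}\big(\|f^t_{\sigma^{(i)}}\|_q^k-\|f^t_{\sigma^{(i+1)}}\|_q^k\big)$.

From now on, $L$ and $\sigma_1,\dots,\sigma_J$ are those of round $i$. Put $\sigma=\sigma^{(i+1)}$, and let $U_t,f^t,\nu_t$ refer to $\sigma$. Let $x^{t,j},f^{t,j},\nu_{t,j}$ refer to $\sigma_j$. Set

$$\bar\sigma=\frac1J\sum_j\sigma_j,\quad \bar\nu_t=\frac1J\sum_j\nu_{t,j},\quad \Lambda=\sum_{t\in A}\bar\nu_t,\quad \operatorname{gap}(t)=\max_j\|f^{t,j}-f^t\|_q.$$

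*Stage II: propose twins.* A *step* from $t$ first draws $v\sim\bar\nu_t$. It then produces a terminal $c$ and a penalty $Z$.

- If $\Lambda(v)<\eta L\bar\sigma(v)$, the step *stalls*, with $c=t$ and $Z=1$.
- Otherwise, draw $(c,j)\in A\times[J]$ with probability $\nu_{c,j}(v)/(J\Lambda(v))$. Draw the path $P$ of Fact 8 for $x^{c,j}$, conditioned on ending at $v$. Set $Z=\eta^{-q}\sum_{e\in P\setminus E(U_c)}|\nabla_ex^{c,j}|$.

The *defect* of $t$ is $\delta_t=\min\{1,\ \eta+\operatorname{gap}(t)+\mathbb EZ\}$. A *sample* includes each element of $A$ independently with probability $\rho=\Gamma/L$. The routine $\mathsf{Draw}(t,S)$ makes $\lceil\rho^{-1}\log n\rceil$ independent steps from $t$. It returns the first outcome that did not stall and lies in $S$, and fails if there is none.

4. Take a sample $S_0$, and set $\pi(t)=\mathsf{Draw}(t,S_0)$ for each $t\in A$.

*Stage III: verify.*

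5. Repeat the following $\lceil\log^3n\rceil$ times. Take independent samples $S_1,S_2$. Form $G'$ by multiplying the weights of the edges in $\bigcup_{c\in S_1\cup S_2}E(U_c)$ by $\log n$, and call $\mathsf{Sketch}(G',S_1\cup S_2)$. For each $t$ with $\pi(t)$ defined, draw $c=\mathsf{Draw}(t,S_1)$ and $c'=\mathsf{Draw}(\pi(t),S_2)$. Record a factor-two approximation of $Y_t=\min\{1,d_{G'}(c,c')\}$, where $Y_t=1$ if a draw fails.
6. Estimate $\operatorname{score}(t)=\delta_t+\delta_{\pi(t)}+\mathbb EY_t$ by empirical means, using $\lceil\log^3n\rceil$ steps for each defect. Accept $t$ if the estimate is at most $3\theta$.
7. If at least half of $A$ is accepted, return $\sigma$ and the accepted pairs $(t,\pi(t))$. Otherwise return to line 4.

**Theorem 14.** *Suppose the calls to $\mathsf{Sketch}$ are correct. W.h.p., Algorithm 1 takes $m^{1+o(1)}$ time plus $\log^{O(1)}n$ such calls, each on at most $|T|/\beta$ terminals. It returns $\sigma\ge\sigma_*$ and accepts at least half of $A$. There are at most $2N/\beta^2$ distinct twins $\pi(t)$, and every accepted $t$ satisfies $W_\sigma(t,\pi(t))=O(\theta^{1/k})$.*

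## 6 Index-based Algorithms for $p$-ER Computation

We first build an index with additive error for bounded instances.

**Algorithm 2: $\mathsf{Additive}(G,g,T)$**

1. If $|T|<\beta^6$, compute and store $\Phi_0(s,t)$ for all $s,t\in T\cup\{g\}$, and stop.
2. Compute $\sigma_*$ by Lemma 12, and set $A=T$.
3. While $|A|\ge|T|/\beta^2$, run $\mathsf{Twins}(A)$ and build the table of Lemma 13 for the returned $\sigma$. Remove each accepted $t$ from $A$, storing $\pi(t)$ and a pointer to this table.
4. Let $T'$ consist of the remaining set $A$ and all stored twins. Call $\mathsf{Additive}(G,g,T')$.

*Query $(s,t)$.* If $t\notin T'\cup\{g\}$, use the table of $t$ to make the substitution

$$\Phi_0(s,t)\approx\Phi_0(s,\pi(t))+\Phi_\sigma(s,t)-\Phi_\sigma(s,\pi(t)).\tag{2}$$

Do the same for $s$. The remaining value of $\Phi_0$ is a query to the index for $T'$.

To handle general instances, we attach a ground and weaken it gradually.

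**Algorithm 3: $\mathsf{Sketch}(G,T)$**

1. Let $\lambda_0$ be the largest weighted degree and $\lambda_i=2^{-i}\lambda_0$. Form $G_i$ by joining a new vertex $g$ to every terminal with weight $\lambda_i$, and write $d_i$ for its distance. Let $I$ be the first index with $\lambda_I\le n^{-2p-1}\min_ew_e$.
2. For every $t\in T$, let $R_0(t)$ be $\lambda_0^{-1/p}$ rounded up to a power of two.
3. For $i=0,\dots,I$:
   - For each value $R$ of $R_i$, run $\mathsf{Additive}$ on $G_i$ with all weights multiplied by $R^p$ and terminals $\{t:R_i(t)\le R\}$.
   - Define $\hat d_i(s,t)$ from the index with the least $R$ that contains both vertices, undoing the scaling.
   - Let $R_{i+1}(t)$ be $3\hat d_i(t,g)$ rounded up to a power of two.

*Query $(s,t)$, $s\ne t$.* Put $\hat\psi_i=\hat d_i(s,t)/\max\{\hat d_i(s,g),\hat d_i(t,g)\}$. Find by binary search an index with $\hat\psi_i>\sqrt{\epsilon_0}\ge\hat\psi_{i+1}$, where $\epsilon_0=\log^{-3\gamma}n$. Return $\hat d_i(s,t)$.

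**Theorem 15.** *For small enough $\gamma=\gamma(p)>0$, Algorithm 3 w.h.p. takes $m^{1+o(1)}$ time and stores $\beta^{O(1)}n$ words. It answers every query $s,t\in T$ in $O(\log n)$ time with a value in $(1\pm O(\sqrt{\epsilon_0}))\,d(s,t)$.*

Taking $T=V$ and raising the answers to the power $p$ proves Theorem 2.

## 7 Lower Bound for $p$-ER Sketches

We prove Theorem 4. Let $h=\lfloor2^{p-4}\rfloor\ge4$. Take a path on $n$ vertices and choose $\lfloor n/h\rfloor$ disjoint blocks of $h$ consecutive vertices. Add any set of further edges inside the blocks. This gives $2^{\Omega(hn)}$ connected graphs of maximum degree at most $h$.

Adjacent vertices have $r_p(s,t)\le1$. For nonadjacent vertices, the vector $(e_s-e_t)/2$ shows that $r_p(s,t)\ge2^p/(2h)\ge8$. A correct sketch with error $1/2$ therefore determines the graph. For some fixed choice of its random bits, the algorithm is correct on at least half of the family. It must then use $\Omega(hn)=\Omega(2^pn)$ bits. ∎

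## 8 Conclusion

For every fixed $p\in(1,\infty)$ and constant $\epsilon$, an index for all $p$-resistances costs only a subpolynomial factor more than a single $p$-resistance. The main remaining question is whether the dependence on $1/\epsilon$ can be made polynomial, as it is for $p=2$. It is also open how fast $p$ may grow with $n$ before almost-linear space becomes impossible.

## Appendix A. Guideline of the Appendix

Appendix B proves the exchange lemma. Appendix C proves Theorem 14, and Appendix D proves Theorem 15. Appendix E proves Facts 8 and 9 and the lemmas of Section 4, without using the other appendices. It ends with a discussion of numerical precision.

## Appendix B. The Exchange Lemma

Regard each edge as a unit interval and extend vertex functions linearly. For a function $F$ on these intervals, write

$$\textstyle\int F=\sum_ew_e\int_eF,\qquad [F]=\big(\int|F|^p\big)^{1/p}.$$

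A prime on a function denotes its derivative along the edges. For a Lipschitz function $u$, Jensen's inequality gives $\|u|_V\|\le[u']$. If $y$ is linear on edges, then

$$\textstyle\int\varphi(y')u'=\langle\Delta y,u|_V\rangle.\tag{3}$$

We also use the following elementary implication for nonnegative numbers:

$$a^p\le a^{p-1}b+c^p\ \Longrightarrow\ a\le b+c.\tag{4}$$

**Lemma 16 (Hardy inequality).** *Let $t,t'\in T$, $\tau>0$, $H=\ln(x^t+x^{t'}+\tau)$ and $\nu=\nu_t+\nu_{t'}$. Every Lipschitz $u$ satisfies*

$$[uH']\le2q[u']+C\big(\tau^{1-p}\langle\nu,|u|^p\rangle\big)^{1/p}.$$

**Proof.** Put $x=x^t$ and $a=[ux'/(x+\tau)]$. Apply (3) to $x$ with the test function $|u|^p(x+\tau)^{1-p}$. Since $\Delta x=e_t-\nu_t$, we get

$$p\int\frac{\varphi(x')\varphi(u)u'}{(x+\tau)^{p-1}}-(p-1)a^p\ \ge\ -\tau^{1-p}\langle\nu_t,|u|^p\rangle.$$

By Hölder's inequality the integral is at most $a^{p-1}[u']$. Hence (4) gives $a\le q[u']+C(\tau^{1-p}\langle\nu_t,|u|^p\rangle)^{1/p}$. Add the same bound for $t'$, and use

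$$|H'|\le\frac{|(x^t)'|}{x^t+\tau}+\frac{|(x^{t'})'|}{x^{t'}+\tau}.\qquad∎$$

**Proof of Lemma 10.** Let $\xi>0$ satisfy $\xi\ge W_\sigma(t,t')$. Since $0\le D_\sigma\le2^q/q$, we may assume that $\xi$ is below a small constant. Take $\tau=\xi^{1/p}$, and $H,\nu$ as in Lemma 16.

Let $y_1$ be optimal for $\Phi_0(e_t-e_s)$, and let $y_2$ be optimal for $\Phi_\sigma(e_{t'}-e_s)$. We will find a shell around $t,t'$ on which both are almost constant, and swap them inside it.

*Step 1: centering.* Optimality gives $\|y_i\|^p\le2\|y_i\|$, so $\|y_i\|\le C$. Truncating $y_i$ symmetrically at its largest absolute value on $\{s,t,t'\}$ cannot lower its objective. By uniqueness, $\|y_i\|_\infty\le\|y_i\|\le C$.

Put $u_i=y_i-\langle\nu_{t'},y_i\rangle$. The definition of $W_\sigma$ gives $\langle\nu_t,|u_i|\rangle\le\xi\|y_i\|$. The triangle inequality then gives $\langle\nu_{t'},|u_i|\rangle\le2\xi\|y_i\|$. As $u_i$ is bounded,

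$$\langle\nu,|u_i|\rangle+\langle\nu,|u_i|^p\rangle\le C\xi.\tag{5}$$

*Step 2: finding a shell.* Put $K=\frac1{16}\ln(1/\tau)\ge1$. Divide $[\ln\tau,\frac12\ln\tau]$ into four intervals of length $2K$. The interior of one of them contains none of $H(s),H(t),H(t')$. Let $H_0$ be its midpoint, and define

$$\omega=\exp\big(\alpha\,(K-|H-H_0|)_+\big),\qquad \alpha=\frac1{4q(p+1)}.$$

Then $1\le\omega^p\le1/\tau$ and $|\omega'|\le\alpha\omega|H'|$. Also $\omega=1$ at $s,t,t'$ and at every vertex outside $\Omega=\operatorname{supp}x^t\cup\operatorname{supp}x^{t'}$.

Fix $i$, and put $a=[\omega u_i']$ and $b=[\omega u_iH']$. On $\Omega\setminus\{s,t,t'\}$ we have $|\Delta y_i|\le\sigma\le\nu$, by (1) and Fact 8(2). Thus (5) gives

$$|\langle\Delta y_i,(\omega^p-1)u_i\rangle|\le C\xi/\tau\le C.$$

By (3), this inner product equals

$$\textstyle\int(\omega^p-1)|u_i'|^p+p\int\omega^{p-1}\omega'u_i\,\varphi(u_i').$$

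Hölder's inequality yields $a^p\le C+p\alpha a^{p-1}b$, so $a\le C+p\alpha b$ by (4).

Next apply Lemma 16 to $\omega u_i$. Its last term is bounded, because $\tau^{1-p}\tau^{-1}\xi=1$. We get

$$b\le2q(a+\alpha b)+C\le2q(p+1)\alpha b+C=b/2+C.$$

Therefore $b\le C$. Define the cutoff $\chi=\min\{1,(H-H_0)_+\}$, which vanishes at all vertices outside $\Omega$. Where $\chi'\ne0$, we have $\omega\ge e^{\alpha(K-1)}$ and $|\chi'|\le|H'|$. Hence

$$[u_i\chi']\le Ce^{-\alpha K}=C\tau^{\alpha/16}.\tag{6}$$

If $\chi(t)<1$, then $H(t)\le\frac12\ln\tau$, and so $x^t(t)\le\sqrt\tau$. Fact 8(3) and (5) then give $|u_i(t)|\le C\tau^{1/(2q)}$. The same holds for $t'$. In all cases,

$$(1-\chi(v))\,|u_i(v)|\le C\tau^{1/(2q)}\qquad\text{for }v\in\{t,t'\}.\tag{7}$$

*Step 3: swapping.* Put $u=u_1-u_2$, $\tilde y_1=y_1-\chi u$ and $\tilde y_2=y_2+\chi u$. Both new functions vanish at $g$. Use $\tilde y_1$ as a test potential for $\Phi_0(e_{t'}-e_s)$, and $\tilde y_2$ for $\Phi_\sigma(e_t-e_s)$. We compare the sum of their objectives with the sum for $y_1,y_2$, term by term.

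The derivatives are

$$\tilde y_1'=(1-\chi)y_1'+\chi y_2'-\chi'u,\qquad \tilde y_2'=\chi y_1'+(1-\chi)y_2'+\chi'u.$$

By convexity and (6), the total energy increases by at most $C\tau^{\alpha/16}$.

The penalty increases by at most $\langle\sigma,\chi|u|\rangle\le\langle\nu,|u|\rangle\le C\xi$.

The linear terms at $s$ are unchanged in total, since $\tilde y_1+\tilde y_2=y_1+y_2$. The other linear terms change by

$$\tilde y_1(t')+\tilde y_2(t)-y_1(t)-y_2(t')=(1-\chi(t'))u(t')-(1-\chi(t))u(t),$$

which (7) bounds. With $\alpha_0=\alpha/(16p)$, we conclude that

$$\Phi_0(s,t')+\Phi_\sigma(s,t)\ge\Phi_0(s,t)+\Phi_\sigma(s,t')-C\xi^{\alpha_0}.$$

This says $D_\sigma(s,t')\ge D_\sigma(s,t)-C\xi^{\alpha_0}$. Interchanging $t$ and $t'$ completes the proof. ∎

## Appendix C. Theoretical analysis of Algorithm 1

Write $\operatorname{avg}$ for the average over $t\in A$. We begin with the guarantees of Stage I.

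**Lemma 17.**

1. *$\|\bar\sigma\|_1\le7N/L$ and $\beta^{-3}\le\rho\le\beta^{-2}$.*
2. *Each edge lies in $E(U_c)$ for at most $2L/\Gamma^2$ terminals $c$, and has $\nabla_ex^{c,j}\ne0$ for at most $2JL$ pairs $(c,j)$.*
3. *$\operatorname{avg}\operatorname{gap}(t)=O(\eta^{2k})$.*

**Proof.** We show by induction that $\|\sigma^{(i)}\|_1\le\Gamma N/\kappa_i$. For $i=0$, Lemmas 11 and 12 and $N\ge|T|/\beta^2$ give the stronger bound $O(N\log n/\kappa_0)$.

If the claim holds for $i$, each $\sigma_j$ of that round has mass at most $7N/L$. Since $J=O(\Gamma\log n)$, their maximum has mass $O(\Gamma^2\log n)N/\kappa_i\le N/\kappa_{i+1}$. Lemma 11(b) adds $O(N\log n/\kappa_{i+1})$, which completes the induction. The bounds on $\rho=\Gamma^2/\kappa_i$ follow from $\Gamma^{3\ell}\le\beta$. This proves part 1.

Part 2 follows from the congestion bounds, since $\kappa_{i+1}=L/\Gamma^2$ and an edge has two endpoints.

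For part 3, note that $\sigma^{(i)}\le\sigma_j\le\sigma$. The midpoint of $f^{t,j}$ and $f^t$ is therefore feasible for $\Phi_\sigma(e_t)$, and has norm at least $\|f^t\|_q$. By Fact 5,

$$\|f^{t,j}-f^t\|_q^k\le C\big(\|f^{t,j}\|_q^k-\|f^t\|_q^k\big)\le C\big(\|f^t_{\sigma^{(i)}}\|_q^k-\|f^t_{\sigma^{(i+1)}}\|_q^k\big).$$

The last differences sum over $i$ to at most $1$. By the choice of $i$, $\operatorname{avg}\operatorname{gap}(t)^k\le C/\ell$. Finally, $\ell^{-1/k}\le\eta^{2k}$. ∎

Let $\mu_t$ be the law of the terminal $c$ produced by a step from $t$. Its non-stalling part is

$$\mu_t^\circ(c)=\sum_{v:\ \Lambda(v)\ge\eta L\bar\sigma(v)}\frac{\bar\nu_t(v)\bar\nu_c(v)}{\Lambda(v)}\le\frac1{\eta L},\tag{8}$$

where we used $\bar\nu_c\le\bar\sigma$. Stalls contribute only to $\mu_t(t)$, so $\mu_t(c)=\mu_c(t)$. In particular, a step preserves the uniform distribution on $A$.

**Lemma 18.** *We have $\operatorname{avg}\delta_t=O(\eta)$. For every $t\in A$ and every potential with $\|z\|\le1$, a step from $t$ satisfies*

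$$\mathbb E|z(v)-z(c)|\le C\delta_t^{1/k}.$$

**Proof.** For uniform $t$, the vertex $v$ has law $\Lambda/N$. The stall probability is therefore at most $\eta L\|\bar\sigma\|_1/N\le7\eta$.

Each triple $(c,j,P)$ occurs with probability at most $1/(NJ)$ times the unconditioned probability of $P$ for $x^{c,j}$. By Fact 8(4), the non-stalling contribution to $\operatorname{avg}\mathbb EZ$ is at most

$$\frac{\eta^{-q}}{NJ}\sum_{c,j}\ \sum_{e\notin E(U_c)}|f_e^{c,j}|^q\le\eta^{-q}\operatorname{avg}\operatorname{gap}(t)=O(\eta).$$

Here we used that $f^c$ vanishes outside $E(U_c)$ and $\|f^{c,j}\|_q\le1$. This proves the first claim.

Now fix $t$. Fact 8(4) gives $\mathbb E|z(v)-z(c)|\le3$, so assume $\delta_t<1$. By the same fact and Hölder's inequality, stalls contribute at most $\delta_t^{1/q}$.

For non-stalling steps, $\bar\nu_t(v)/\Lambda(v)\le1/(\eta L)$. Consequently,

$$\Pr[(c,j)\text{ is drawn and }e\in P]\le\frac{w_e|\nabla_ex^{c,j}|^{p-1}}{\eta JL}.\tag{9}$$

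Take $P$ to be empty on a stall. For any edge sets $F_c$, Hölder's inequality gives

$$\mathbb E\sum_{e\in P\cap F_c}|\nabla_ez|\le\Big(\mathbb E\sum_{e\in P\cap F_c}|\nabla_ex^{c,j}|\Big)^{1/q}\Big(\mathbb E\sum_{e\in P\cap F_c}\frac{|\nabla_ez|^p}{|\nabla_ex^{c,j}|^{p-1}}\Big)^{1/p}.$$

We bound the last factor using (9) and Lemma 17(2).

- For $F_c=E(U_c)$, the first factor is at most $1$. The second is at most $(2/(\eta\Gamma^2))^{1/p}=O(\eta)$.
- For $F_c=E\setminus E(U_c)$, the first factor is at most $(\eta^q\delta_t)^{1/q}$. The second is at most $(2/\eta)^{1/p}$.

The path joins $c$ to $v$, and $\eta\le\delta_t$. Adding the three contributions proves the second claim. ∎

**Lemma 19.** *For uniform $t\in A$ and $c\sim\mu_t$, we have $\mathbb E\|\nu_t-\nu_c\|_*=O(\theta^2)$.*

**Proof.** Let $M_t=\sum_c\mu_t(c)\nu_c$. We pass from $\nu_t$ to $M_t$ through $\bar\nu_t$ and $\mu_t$.

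First, $\|\nu_t-\bar\nu_t\|_*\le\operatorname{gap}(t)\le2\delta_t$, since $\operatorname{gap}(t)\le2$. Second, $\|\bar\nu_t-\mu_t\|_*\le C\delta_t^{1/k}$ by Lemma 18. Third, for $\|z\|\le1$, Fact 8(3), (8) and Lemma 17(2) give

$$|\langle\mu_t-M_t,z\rangle|\le\delta_t+\Big(\sum_c\mu_t^\circ(c)\|z\|^p_{E(U_c)}\Big)^{1/p}\le\delta_t+\Big(\frac2{\eta\Gamma^2}\Big)^{1/p}\le C\delta_t.$$

Together with Jensen's inequality, these bounds give

$$\operatorname{avg}\|\nu_t-M_t\|_*\le C\eta^{1/k}.\tag{10}$$

For fixed $t$, apply Fact 5 to $\nu_c$ and $M_t$. Their midpoint has mean $M_t$, so Jensen's inequality yields

$$\mathbb E_c\|\nu_c-M_t\|_*^k\le C\big(\mathbb E_c\|\nu_c\|_*^k-\|M_t\|_*^k\big).$$

Average over $t$. Since $c$ is then uniform, the right side becomes $C\operatorname{avg}(\|\nu_t\|_*^k-\|M_t\|_*^k)$. All these norms are at most $2$, by Fact 8(3) and boundedness of the instance. So (10) bounds this quantity by $C\eta^{1/k}$. Hence $\mathbb E\|\nu_c-M_t\|_*\le C\eta^{1/k^2}=C\theta^2$. Adding (10) proves the lemma. ∎

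**Lemma 20.** *For a fresh sample $S$, the law of $\mathsf{Draw}(t,S)$ is within $O(\delta_t)$ of $\mu_t$ in total variation.*

**Proof.** By (8), $\mu_t^\circ(c)\le\rho/(\eta\Gamma)\le\eta\rho$. Thus $\mathbb E[\mu_t^\circ(S)\mid c\in S]\le(1+\eta)\rho$. Let $M=\lceil\rho^{-1}\log n\rceil$. By Jensen's inequality, the probability of returning $c$ is

$$\rho\mu_t^\circ(c)\sum_{i<M}\mathbb E\big[(1-\mu_t^\circ(S))^i\mid c\in S\big]\ge\rho\mu_t^\circ(c)\sum_{i<M}(1-(1+\eta)\rho)^i\ge(1-O(\eta))\mu_t^\circ(c).$$

The total mass of $\mu_t^\circ$ is at least $1-\delta_t$. ∎

**Proof of Theorem 14.** Condition on the proposals $\pi$. Each empirical mean in line 6 has at least $\log^3n$ independent terms, bounded by $\eta^{-q}\le\log^{1/8}n$. Also $\theta\ge\log^{-1/8}n$. Apply Hoeffding's inequality to the exact values, and allow for the factor two. W.h.p., every estimate lies between $\operatorname{score}(t)/2-\theta$ and $2\operatorname{score}(t)+\theta$. Thus every score at most $\theta$ is accepted, and every accepted score is at most $8\theta$.

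*Soundness.* Fix $t$, put $t'=\pi(t)$, and fix a potential with $\|z\|\le1$. For every constant $a$, the function $|z-a|$ has seminorm at most $1$. In the expectation defining $W_\sigma(t,t')$, we may therefore replace $\nu_t,\nu_{t'}$ by $\bar\nu_t,\bar\nu_{t'}$ at a cost of $\operatorname{gap}(t)+\operatorname{gap}(t')$.

Lemma 18 then lets us replace these by $\mu_t,\mu_{t'}$. Since $|z|\le1$ on terminals, Lemma 20 lets us pass to the draws $c,c'$ of line 5. These draws are independent because $S_1$ and $S_2$ are. Counting $|z(c)-z(c')|$ as $2$ when a draw fails, we obtain

$$\mathbb E|z(v)-z(v')|\le\mathbb E|z(c)-z(c')|+C\big(\delta_t^{1/k}+\delta_{t'}^{1/k}\big).$$

By Lemma 17(2), an edge is strengthened with probability at most $2\rho\cdot2L/\Gamma^2=4/\Gamma$. The expected increase in $\|z\|^p$ is thus at most $4/\log n$. By Markov's inequality, $z$ has norm at most $2$ in $G'$ except with probability $4/\log n$. When it does, $|z(c)-z(c')|\le2Y_t$. Hence

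$$\mathbb E|z(c)-z(c')|\le2\,\mathbb EY_t+8/\log n.$$

These bounds do not depend on $z$. Therefore $W_\sigma(t,t')\le C\operatorname{score}(t)^{1/k}$, which is $O(\theta^{1/k})$ for accepted $t$.

*Completeness.* In $G'$, all edges of $E(U_c)$ and $E(U_{c'})$ are strengthened, and no weight is decreased. Fact 8(3) and the triangle inequality give

$$d_{G'}(c,c')\le2\log^{-1/p}n+\|\nu_c-\nu_{c'}\|_*,$$

where the last norm is taken in $G$.

Let $t$ be uniform. By Lemmas 18 and 20, $(t,\pi(t),c,c')$ is within $O(\eta)$ in total variation of the tuple $(t,t',c,c')$ with $t',c\sim\mu_t$ and $c'\sim\mu_{t'}$. In the latter, each of $(t,c)$, $(t,t')$ and $(t',c')$ is a step from a uniform terminal. Lemma 19 gives $\mathbb E\|\nu_c-\nu_{c'}\|_*=O(\theta^2)$.

Assign score $3$ to failed proposals. The expected average score is then $O(\theta^2)$, so the expected fraction of scores above $\theta$ is $O(\theta)=o(1)$. Each attempt accepts half of $A$ with probability at least $1/2$, and $O(\log n)$ attempts suffice w.h.p.

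*Cost.* Since $\rho N\ge\beta$, every sample has size at most $2\rho N\le2N/\beta^2$ w.h.p. This bounds the number of twins and the sizes of the recursive calls. Stage I takes $m^{1+o(1)}$ time by Lemma 11. The other stages make $N\beta^{O(1)}$ steps. Each path lies in some $E(U_c^*)$, so it has at most $4\beta^5m/|T|$ edges. It is sampled backwards from $v$, choosing incoming edges in proportion to their currents $w_e|\nabla_ex^{c,j}|^{p-1}$. The total time for the steps is $m\beta^{O(1)}$. ∎

## Appendix D. Theoretical analysis of Algorithms 2 and 3

We prove Theorem 15. Correctness is by induction on the number of terminals, so we may assume that the calls made by Algorithm 1 are correct.

**The additive index.** The loop of Algorithm 2 runs $O(\log n)$ times. By Theorem 14,

$$|T'|=O(|T|\log n/\beta^2)\le|T|/\beta.$$

There are therefore at most $\log^\gamma n$ levels.

The error in (2) is $D_\sigma(s,t)-D_\sigma(s,\pi(t))$ plus two table errors. By Lemma 10, Lemma 13 and Theorem 14, it is $O(\log^{-\gamma_0}n)$, where $\gamma_0=\alpha_0/(8k^5)$. This exponent does not depend on $\gamma$, so we may choose $\gamma=\gamma_0/(5q)$.

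The total error in $\Phi_0=d^q/q$ is then $O(\log^{\gamma-\gamma_0}n)=o(\epsilon_0^q)$. Replace negative estimates by zero and take $q$-th roots. Algorithm 2 thus returns $d(s,t)\pm\epsilon_0$ in $O(\log^\gamma n)$ time.

**Boundedness of the instances.** Passing from $G_i$ to $G_{i+1}$ halves some weights, so $d_i\le d_{i+1}\le2d_i$. We claim that

$$d_i(t,g)\le R_i(t)\le8d_i(t,g).$$

For $i=0$, this follows from $(2\lambda_0)^{-1/p}\le d_0(t,g)\le\lambda_0^{-1/p}$. If the claim holds for $i$, all instances of round $i$ are bounded. For $s,t\in T\cup\{g\}$, they give

$$|\hat d_i(s,t)-d_i(s,t)|\le8\epsilon_0\max\{d_i(s,g),d_i(t,g)\}.\tag{11}$$

In particular, $\hat d_i(t,g)\in(1\pm8\epsilon_0)d_i(t,g)$. Hence $2d_i(t,g)\le R_{i+1}(t)\le8d_i(t,g)$, which proves the claim for $i+1$.

**Removing the ground.** Fix distinct $s,t\in T$, and put

$$\psi_i=\frac{d_i(s,t)}{\max\{d_i(s,g),d_i(t,g)\}}.$$

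We have $\psi_i\le2$ and $\psi_i\le2\psi_{i+1}$. By (11), $\hat\psi_i=\psi_i\pm O(\epsilon_0)$.

The test vector $e_s$ gives $d_0(s,t)\ge(2\lambda_0)^{-1/p}$, so $\psi_0\ge1/2$. At the other end, $d_I(s,t)\le n(\min_ew_e)^{-1/p}$ and $d_I(s,g)\ge(n\lambda_I)^{-1/p}$, so $\psi_I\le1/n$. Binary search maintains one endpoint on each side of the threshold and needs no monotonicity. It finds an index with $\psi_i=\Theta(\sqrt{\epsilon_0})$. At this index, (11) is a relative error of $O(\sqrt{\epsilon_0})$.

It remains to compare $d_i(s,t)$ with the distance $d(s,t)$ in $G$. Adding edges gives $d_i(s,t)\le d(s,t)$. The optimal unit $s$–$t$ flow in $G_i$ is acyclic, so it decomposes into paths without cancellation. Let $a$ be the mass of the paths through $g$.

Their initial segments form an $s$–$g$ flow of value $a$, and their final segments form a $g$–$t$ flow of value $a$. Both are dominated edgewise by the optimal flow, so $a\le\psi_i$. The other paths form an $s$–$t$ flow of value $1-a$ in $G$. Therefore

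$$(1-\psi_i)\,d(s,t)\le d_i(s,t)\le d(s,t).$$

This proves the error bound.

**Complexity.** Each nested call to $\mathsf{Sketch}$ adds one vertex and $|T|$ edges. It multiplies the ratio between the extreme weights by $n^{O(1)}$. Terminal sets shrink by a factor $\beta$ between nested calls. So all graphs have the sizes promised in Section 2, and their weight ratios are at most $\exp(O(\log^2n))$. Both $I$ and the number of values $R$ are thus $O(\log^2n)$.

Each call does $m^{1+o(1)}$ work of its own and makes $\log^{O(1)}n$ further calls. The recursion has depth $O(\log^\gamma n)$. The total number of calls is

$$(\log n)^{O(\log^\gamma n)}=n^{o(1)},$$

so the running time is $m^{1+o(1)}$. A union bound covers all failure events.

The sketches built inside Algorithm 1 are discarded. What remains consists of $\log^{O(1)}n$ tables and pointer arrays, each of size $\beta^{O(1)}n$. A query makes $O(\log\log n)$ additive queries, for total time $O(\log^\gamma n\log\log n)=O(\log n)$. ∎

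## Appendix E. Other Omitted Proofs

**Proof of Facts 8 and 9.** Let $b\ge0$, let $x$ be optimal in (1), and put $\nu=b-\Delta x$. Replacing $x$ by $|x|$ cannot lower the objective, so $x\ge0$. Optimality gives $|\nu|\le\sigma$ off $g$, and $\nu=\sigma$ on $\operatorname{supp}x$. Where $x$ vanishes, $\Delta x\le0$. Thus $\nu\ge0$ everywhere, and $\|\nu\|_1=\|b\|_1$ because $\Delta x$ sums to zero. This proves Fact 8(2) and the support bound in Fact 9.

For the comparison in Fact 9, on the set $\{x>x'\}$ we have $\Delta x=b-\sigma\le b'-\sigma'\le\Delta x'$. Hence

$$\langle\Delta x-\Delta x',(x-x')_+\rangle\le0.$$

Expand the left side as a sum over edges. Since $\varphi$ is strictly increasing, each term is nonnegative, and it is positive if $(x-x')_+$ differs across the edge. So $(x-x')_+$ is constant, and it vanishes at $g$.

Now let $b=e_t$. Truncation gives $x\le x(t)$. Also $\|x\|^p=\langle\Delta x,x\rangle\le x(t)\le\|x\|$. This proves Fact 8(1). Fact 8(3) is Hölder's inequality for $\langle e_t-\nu_t,z\rangle=\langle f^t,Bz\rangle$.

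The currents $w_e\varphi(\nabla_ex)$ form an acyclic flow from $t$ to $\nu_t$. Following outgoing currents and absorption proportionally gives the path of Fact 8(4). Let $v$ be its endpoint. Since $\sum_{e\in P}|\nabla_ex|\le1$, Hölder's inequality gives

$$|z(t)-z(v)|^p\le\sum_{e\in P}|\nabla_ez|^p|\nabla_ex|^{1-p}.$$

Taking expectations finishes the proof. ∎

The next lemma lets us maintain covers without computing exact supports.

**Lemma 21.** *Let $\sigma$ be a sink vector, $b$ an indicator vector, and $x$ the optimal potential of $\Phi_\sigma(b)$. Given $U$ with $\operatorname{supp}x\subseteq U\subseteq V\setminus\{g\}$, one flow computation on $O(|E(U)|)$ edges finds $U'$ with $\operatorname{supp}x\subseteq U'\subseteq U$ and $\sigma(U')\le2\|b\|_1$.*

**Proof.** Contract $V\setminus U$ into $g$. The potential $x$ remains optimal. Let $y$ be optimal in the contracted graph for $\sigma/2$. By Fact 9, $y\ge x$ and $\sigma(\operatorname{supp}y)\le2\|b\|_1$. If $x(v)>0$, then

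$$\frac{\sigma(v)}2=\Delta y(v)-\Delta x(v)\le\sum_uw_{uv}\big[\varphi(y(v)-x(u))-\varphi(x(v)-x(u))\big].$$

The weights and $\sigma(v)$ are moderate, the potentials have moderate upper bounds, and $\varphi$ is locally Hölder continuous. Hence $y(v)-x(v)\ge\zeta$ for a known moderate $\zeta$. Compute $y$ within $\zeta/4$, and keep the vertices where the computed value exceeds $\zeta/2$. The resulting set lies between $\operatorname{supp}x$ and $\operatorname{supp}y$. ∎

**Proof of Lemma 11.** For (a), we use multiplicative weights (Arora et al., 2012). Start with $y_1\equiv1$ on $V$. In round $j$, put

$$\sigma_j=\sigma+\frac{6N}L\cdot\frac{y_j}{\|y_j\|_1}.$$

Fact 9 and Lemma 21 give a $\sigma_j$-cover with $U_{t,j}\subseteq U_t$. Let $n_j(v)\le\kappa$ count its sets that contain $v$, and set $y_{j+1}(v)=y_j(v)2^{n_j(v)/\kappa}$.

Since $\langle\sigma_j,n_j\rangle\le2N$, we have $\langle y_j,n_j\rangle\le\frac L3\|y_j\|_1$. Using $2^a\le1+a$ on $[0,1]$, we get $\|y_{J+1}\|_1\le n\exp(JL/(3\kappa))$. Taking logarithms gives, for every $v$,

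$$\sum_jn_j(v)\le\kappa\log n+JL/2\le JL.$$

The sets $\bigcap_jU_{t,j}$ therefore have congestion at most $L$. They contain the supports for $\max_j\sigma_j$ by Fact 9, and Lemma 21 shrinks them to a cover.

For (b), apply (a) with $L=\kappa/2$ and pass to the maximum. This halves the congestion bound and adds mass $O(N\log n/\kappa)$. Repeat until the bound is at most $\kappa'$. The added masses form a geometric series.

Both parts use $\log^{O(1)}n$ batches of flow computations, each of total size $m^{1+o(1)}$. ∎

**Proof of Lemma 12.** Start with

$$\sigma(v)=\frac{|T|}{\beta^5}\cdot\frac{\deg(v)}{2m}+e_g(v),$$

where $\deg$ is the unweighted degree. This vector has mass at most $2|T|/\beta^5$.

Split $T$ recursively into halves. For each part $A$, apply Lemma 21 to $b=\mathbf 1_A$, starting from the set found for its parent. At the root, start from $V\setminus\{g\}$. This is valid by Fact 9. The set found for $A$ has $\sigma$-mass at most $2|A|$, so it touches at most $4\beta^5m|A|/|T|$ edges. Each of the $O(\log n)$ levels is therefore a batch of size $O(\beta^5m)$.

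The leaves form a $\sigma$-cover with the required sizes and congestion at most $|T|$. Finish by applying Lemma 11(b) with target $\beta^5$. ∎

**Proof of Lemma 13.** Compute each $x^t=x^t_\sigma$ inside $U_t^*$, and store $\Phi_\sigma(e_t)=\Phi_\sigma(t,g)$. Call an ordered pair $(s,t)$ of distinct terminals *close* if

$$s\in U_t^*,\quad\text{or}\quad t\in U_s^*,\quad\text{or}\quad\|x^s\|^p_{E(U_t^*)}>1/\beta.$$

The first two conditions hold for at most $2\beta^5|T|$ pairs. For each $s$, the congestion bound gives $\sum_t\|x^s\|^p_{E(U_t^*)}\le2\beta^5$, so the third holds for at most $2\beta^6$ terminals $t$. All close pairs can be listed in $m\beta^{O(1)}$ time by recording which sets touch each edge.

Let $y$ be optimal for $\Phi_\sigma(e_s-e_t)$. On $\{y>x^s\}$ we have $\Delta y=e_s-e_t-\sigma\le\Delta x^s$. The comparison argument for Fact 9 gives $y\le x^s$, and likewise $y\ge-x^t$. So $y$ is supported in $U_s^*\cup U_t^*$. We solve all close pairs on these sets in one batch of size $O(\beta^{11}m)$, and store the values in a hash table.

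For any other pair of distinct terminals, return $\Phi_\sigma(e_s)+\Phi_\sigma(e_t)$. To check this value, note that $x^s(t)=x^t(s)=0$ and $|x^s-x^t|\le x^s+x^t$. Splitting the edges into $E(U_t^*)$ and its complement gives

$$\|x^s-x^t\|^p\le\|x^s\|^p+(\|x^t\|+\beta^{-1/p})^p.$$

Thus the test potential $x^s-x^t$ shows that $\Phi_\sigma(s,t)\ge\Phi_\sigma(e_s)+\Phi_\sigma(e_t)-O(\beta^{-1/p})$.

Conversely, $f^s-f^t$ is feasible in (1), because $|\nu_s-\nu_t|\le\sigma$. The same splitting gives

$$\|f^s-f^t\|_q^q\le\|f^s\|_q^q+(\|f^t\|_q+\beta^{-1/q})^q,$$

which proves the matching upper bound. ∎

**Numerical precision.** The minimization in (1) is an instance of Theorem 6: give $e$ the cost $w_e^{1-q}|\cdot|^q/q$, and join each $v\ne g$ to $g$ by a zero-cost edge of capacity $\sigma(v)$. By Fact 5, a nearly optimal flow is close to the optimal one on $E$. Inverting $\varphi$ and summing along a spanning tree recovers the potential. Potentials, currents and absorption vectors are therefore available within $\zeta=\exp(-\log^Kn)$ for any constant $K$.

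The covers from Lemma 21 are valid for the exact potentials. The other discrete decisions are the choice of scale, the stall rule and the definition of close pairs. Their proofs use the thresholds only up to constant factors, so approximate comparisons suffice.

Finally, consider a step sampled from approximate data. The choices of $v$ and $(c,j)$ have moderate normalizing constants. When $P$ is traced backwards, the choice at a vertex $u$ has total variation error $O(m\zeta)$ divided by the current through $u$. As in (9), the probability of reaching $u$ with a given label $(c,j)$ is at most that current. Summing over $u,c,j$ shows that, for large $K$, each step is within $n^{-\omega(1)}$ of its exact law. W.h.p., all steps of the algorithm can therefore be coupled with exact ones. The stored values lie in $[0,2^q]$ and need only $O(\log n)$ bits each.
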